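\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\top}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\operatorname{softmax}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\OV}{3\textup{-}\mathsf{OV}}
\newcommand{\ord}[1]{O(\lVert x\rVert^{#1})}

\title{A Short Proof of the Computational Hardness of Transformers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

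\begin{abstract}
A transformer with $L$ layers and $H$ heads per layer can be evaluated one head at a time.
Saha, Xu, Ye and Yu showed that little can be saved by treating the heads together. For $N$
tokens and embedding dimension $m=\Omega(N)$, arithmetic circuits with $\exp$ and $\ln$ gates
need size $LHN^{\omega-o(1)}$, provided that the matrix multiplication exponent $\omega$
exceeds $2$. Their proof extends both the Baur--Strassen theorem and Strassen's elimination of
divisions to such circuits, and ends with the asymptotic sum inequality.

We give a short, self-contained proof that looks at a single Taylor term. At zero weights, the
cubic term of a transformer contains $LH$ independent matrix products. On the other hand, each
gate of a circuit adds at most three products of linear forms to the cubic term. This gives the
slightly stronger bound $\Omega(LHN^{\omega})$, whatever the value of $\omega$, for circuits
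with arbitrary smooth binary gates. We also shorten the analysis of their conditional
$LHN^{2-o(1)}$ bound for small embedding dimension.
\end{abstract}

\section{Introduction}

Transformers \cite{VSP17} are built from attention heads. A head maps each of $N$ tokens to a
query, a key and a value in $\R^m$. Collecting these vectors as the rows of matrices $Q,K,V$, it
returns $\sm(QK^\T)V$. With $L$ layers of $H$ heads, evaluating the heads separately costs
$LHN^{2+o(1)}$ operations when $m=N^{o(1)}$, and $LHN^{\omega+o(1)}$ operations when $m=N$.

Saha, Xu, Ye and Yu \cite{SXYY26} proved that both costs are essentially optimal. Their bound
for large $m$ is unconditional, and it is the harder of the two. The obstacle is that a
transformer has only $Nm$ outputs, too few to hold $LH$ matrix products. They recover the
products by turning a circuit for the transformer into a circuit for its gradients, then into an
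extended circuit for the products, and then into an ordinary arithmetic circuit. This suggests
the following question.

\begin{center}
{\bf Question:} {\it Can the lower bound be read off directly from the function that a
transformer computes?}
\end{center}

We show that it can be read off from the third derivative of this function at one point.

\subsection{Our Contributions}

We reprove both lower bounds of \cite{SXYY26}. For small embedding dimension, the reduction is
theirs and we only shorten its analysis.

\begin{theorem}[Informal Theorem~\ref{thm:small}]
Assume the $\OV$ Hypothesis. Evaluating transformers with $L$ layers, $H$ heads per layer and
embedding dimension $m=\Omega(\log N)$ takes $LHN^{2-o(1)}$ time, even without MLPs and with
constant additive error.
\end{theorem}

Our main contribution is a new proof for large embedding dimension. An \emph{extended
arithmetic circuit} has the gates $+,-,\times,/,\exp,\ln$.

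\begin{theorem}[Informal Theorem~\ref{thm:large}]
Evaluating transformers with $L$ layers, $H$ heads per layer and embedding dimension
$m=\Omega(N)$ takes extended arithmetic circuits of size $\Omega(LHN^{\omega})$, even without
MLPs.
\end{theorem}

The bound in \cite[Theorem 5.1]{SXYY26} is $LHN^{\omega-o(1)}-O(LHN^2)$. Ours has neither loss,
so the assumption $\omega>2$ is not needed. The proof occupies Sections~\ref{sec:tools}
and~\ref{sec:large} and uses no outside result beyond Taylor's theorem.
Appendices~\ref{app:mlp} and~\ref{app:concat} extend it to standard MLPs and to concatenated
heads.

\subsection{Technical Overview}

\paragraph{Small Embedding Dimension.}
Each head is assigned one vector of the third set of a $\OV$ instance. We arrange that the head
contributes at least $1/2$ if this vector lies in an orthogonal triple, and a negligible amount
otherwise. The softmax can be estimated directly, so hardmax attention is not needed.

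\paragraph{Large Embedding Dimension.}
For small scores, softmax is approximately affine. If the keys sum to zero and so do the values,
then a head equals $\frac1N QK^\T V$ up to terms of degree five. Taking a trace of the
transformer's output therefore gives a function whose cubic Taylor term is
\begin{equation}\label{eq:tensor}
  \sum_{k=1}^{q}\tr(A_kB_kC_k),\qquad q=LH,
\end{equation}
where $A_k,B_k,C_k$ are the $n\times n$ weight matrices of head $k$ and $n=\Theta(N)$. This is
the trilinear form of $q$ independent matrix products. Summing the heads loses nothing, because
each head keeps its own variables $C_k$.

Next, if a function has a circuit with $s$ gates, then its cubic term is a sum of $3s$ products
of linear forms. To see this, replace the first gate by its linear approximation. The cubic term
changes by a combination of $x_a^2$, $x_ax_b$ and $x_b^2$ with linear coefficients, where
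$x_a,x_b$ are the inputs of that gate. This argument is the same for every type of gate. It
replaces the extended Baur--Strassen theorem, the elimination of $\exp$ and $\ln$ gates, and the
passage from circuits to tensor rank.

Finally, the usual recursion for matrix multiplication shows that \eqref{eq:tensor} needs
$\Omega(qn^\omega)$ such products.

\subsection{Further Related Work}

\paragraph{Hardness of Attention.}
Quadratic lower bounds for one head appear in \cite{KWH23,AS23}, and \cite{AS23} uses
polynomial approximations of the exponential to obtain fast algorithms for small entries. To our
knowledge, \cite{SXYY26} contains the only earlier proofs of the two theorems above. From it we
also take the idea of keeping some columns read-only (Fact~\ref{fact:sum}) and the plan of
reducing from independent matrix products.

The Strong Exponential Time Hypothesis (SETH) implies the $\OV$ Hypothesis \cite{Wil05}, and
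\cite{SXYY26} states the first theorem under either one. A refutation of SETH has since been
announced \cite{Ope26}. The $\OV$ Hypothesis remains open; see \cite{Chu26}.

\paragraph{Algebraic Complexity.}
For ordinary arithmetic circuits, Lemma~\ref{lem:cubic} is known up to the constant, by
combining Strassen \cite{Str73} with Baur and Strassen \cite{BS83}. Our direct proof merges two
classical ideas. Truncating power series comes from \cite{Str73}. Treating the first gate as a
new variable comes from Morgenstern's proof of the Baur--Strassen theorem \cite{Mor85}, which
\cite{SXYY26} also follows. Lemma~\ref{lem:mm} is the easy, equal-size case of Sch\"onhage's
theorem \cite{Sch81}, and we include its standard proof (see \cite{Bla13}).

\section{Preliminaries}

\textbf{Notations.}
We write $e_i$ for the $i$-th basis vector, $\odot$ for the entry-wise product, and $J$ for the
$N\times N$ all-ones matrix. Smooth means $C^\infty$. If $F$ is smooth near $x=0$, then $[F]_3$
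denotes the homogeneous part of degree three of its Taylor series at $0$. An error term $\ord{d}$
refers to $x\to0$ with all dimensions fixed, and applies entry-wise to matrices.

\subsection{Arithmetic Circuits}

An \emph{arithmetic circuit} is a sequence of gates. Each gate applies $+,-,\times$ or $/$ to
variables, real constants or earlier gates, and the size is the number of gates. The exponent
$\omega$ is the infimum of all $\beta$ such that $D\times D$ matrices can be multiplied by
arithmetic circuits of size $O(D^\beta)$. An \emph{extended arithmetic circuit} (eAC) may also
apply $\exp$ and $\ln$. As in \cite{SXYY26}, all gates must be defined on the inputs for which
the circuit is required to be correct. It is convenient to allow still more gates.

\begin{definition}
A \emph{smooth circuit} in the variables $x$ is a sequence of gates $g_j=\varphi_j(u_j,v_j)$.
Here $u_j,v_j$ are variables or earlier gates, possibly equal, and $\varphi_j$ is any function
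that is smooth near the value of $(u_j,v_j)$ at $x=0$.
\end{definition}

An eAC that is defined at $x=0$ is a smooth circuit of the same size, once its constants are
absorbed into the functions $\varphi_j$.

\subsection{Transformers}

The rows of a matrix $Z\in\R^{N\times m}$ are called tokens. For a matrix $S$, let
$\sm(S)_{ij}=e^{S_{ij}}/\sum_{j'}e^{S_{ij'}}$.

\begin{definition}
An \emph{attention head} with weights $W_Q,W_K,W_V\in\R^{m\times m}$ is the map
$f(Z)=\sm(QK^\T)V$, where $Q=ZW_Q$, $K=ZW_K$ and $V=ZW_V$ are the \emph{embeddings}. A
\emph{transformer} $T$ has heads $f_{\ell,h}$ for $1\le\ell\le L$ and $1\le h\le H$, and row-wise
maps $\Psi_1,\dots,\Psi_L,\Psi_O$ called MLPs. On input $X=X^{(0)}\in\R^{N\times m}$, it sets
\[
  X^{(\ell)}=\Psi_\ell\Bigl(X^{(\ell-1)}+\sum_{h=1}^H f_{\ell,h}(X^{(\ell-1)})\Bigr),
  \qquad T(X)=\Psi_O(X^{(L)}).
\]
It has \emph{no MLPs} if all these row-wise maps are the identity. An algorithm or circuit
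\emph{computes} $T$ if it receives $X$ and the weights and returns $T(X)$.
\end{definition}

We also number the heads as $f_1,\dots,f_{LH}$. Both constructions use the following fact.

\begin{fact}\label{fact:sum}
Let $T$ have no MLPs. Suppose that all embeddings depend only on a set $P$ of columns, and that
all values are zero in these columns. Then $T(X)=X+\sum_{k=1}^{LH}f_k(X)$.
\end{fact}

\begin{proof}
Every head outputs zero in the columns $P$. So every $X^{(\ell)}$ agrees with $X$ on $P$, and
$f_k(X^{(\ell)})=f_k(X)$.
\end{proof}

\subsection{Fine-Grained Complexity}

Vectors $a,b,c\in\{0,1\}^d$ are \emph{orthogonal} if $\langle a,b\odot c\rangle=0$. Given three
sets of vectors, $\OV$ asks for an orthogonal triple with one vector from each set.

\begin{hypothesis}[$\OV$ Hypothesis]
For every $\delta>0$ there is a dimension $d=O(\log\nu)$ in which $\OV$ on sets of size $\nu$
has no $O(\nu^{3-\delta})$ time algorithm.
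\end{hypothesis}

\section{Lower Bounds for Small Embedding Dimension}

This section is independent of the next two.

\begin{theorem}\label{thm:small}
Let $L$ and $H$ be polynomially bounded in $N$, and assume the $\OV$ Hypothesis. For every
$\eps>0$ there is $m=\Theta(\log N)$ such that no $O(LHN^{2-\eps})$ time algorithm computes
transformers with these parameters and no MLPs to entry-wise error $1/10$.
\end{theorem}

Larger $m$ follows by padding with zeros. The theorem rests on the following reduction, which is
that of \cite[Lemma 3.2]{SXYY26} with different values.

\begin{lemma}\label{lem:ov}
Let $a_1,\dots,a_{N-1}$, $b_1,\dots,b_{N-1}$ and $c_1,\dots,c_{LH}$ lie in $\{0,1\}^d$, and let
$m=2d+2$. In time $O(Nm+LHm^2)$ we can build an input $X$ and a transformer $T$ with no MLPs such
that $\max_{i<N}T(X)[i,m]$ is at least $1/2$ if some triple $a_i,b_j,c_k$ is orthogonal, and at
most $1/10$ otherwise.
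\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:small} assuming Lemma~\ref{lem:ov}]
We may assume that $\eps<1$ and that $LH\le N^\kappa$ for a constant $\kappa\ge1$. Take $d$ from
the hypothesis with $\delta=\eps/\kappa$, and set $N=\lfloor\nu^{1/\kappa}\rfloor$ and $m=2d+2$.
Cut the three sets into blocks of sizes $N-1$, $N-1$ and $LH$, repeating vectors to fill the last
blocks. There are $O(\nu^3/(LHN^2))$ triples of blocks. By Lemma~\ref{lem:ov}, an algorithm as in
the theorem would decide each of them in time $O(LHN^{2-\eps})$. The total time would be
$O(\nu^{3-\delta})$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ov}]
Let token $i<N$ be $(a_i,b_i,1,0)$, let token $N$ be zero, and put $\tau=\lceil\ln(10LHN)\rceil$.
Head $k$ maps a token $(a,b,z,w)$ to the query $(-\tau a,0)$, the key $(b\odot c_k,0)$ and the
value $ze_m$. By Fact~\ref{fact:sum}, for $i<N$,
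\[
  T(X)[i,m]=\sum_{k=1}^{LH}\frac{S_{ki}}{1+S_{ki}},
  \qquad\text{where } S_{ki}=\sum_{j<N}e^{-\tau\langle a_i,\,b_j\odot c_k\rangle}.
\]
An orthogonal triple $a_i,b_j,c_k$ gives $S_{ki}\ge1$, and so $T(X)[i,m]\ge1/2$. If there is no
such triple, then every $S_{ki}$ is at most $Ne^{-\tau}\le1/(10LH)$.
\end{proof}

\section{Tools for Algebraic Circuits}\label{sec:tools}

Call a product of three linear forms a \emph{triple product}. We first show that a small circuit
has a cubic term with few triple products.

\begin{lemma}\label{lem:cubic}
Let $F$ be an affine combination of the variables and gates of a smooth circuit with $s$ gates.
Then $[F]_3$ is a sum of at most $3s$ triple products.
\end{lemma}

\begin{proof}
We use induction on $s$, for any number of variables. If $s=0$, then $[F]_3=0$.

Let $s\ge1$. We may assume that the first gate vanishes at $x=0$, by subtracting a constant from
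it and adding the constant back wherever the gate is used. This gate reads two variables
$x_a,x_b$. Write it as $\lambda+\rho$, where $\lambda$ is a linear form and $\rho=\ord2$ depends
only on $x_a,x_b$. Replacing the gate by a new variable $y$ leaves a smooth circuit with $s-1$
gates, and turns $F$ into a function $G(x,y)$. By Taylor's theorem in $y$,
\[
  F(x)=G(x,\lambda+\rho)=G(x,\lambda)+\rho\cdot\frac{\partial G}{\partial y}(x,\lambda)+\ord4 .
\]
Since $\lambda$ is linear, the cubic part of the first summand is $[G]_3(x,\lambda)$. By
induction, this is a sum of at most $3(s-1)$ triple products. Every monomial in the Taylor series
of $\rho$ is divisible by $x_a^2$, $x_ax_b$ or $x_b^2$. So the cubic part of the second summand
is $x_a^2\lambda_1+x_ax_b\lambda_2+x_b^2\lambda_3$ for some linear forms
$\lambda_1,\lambda_2,\lambda_3$.
\end{proof}

We next show that independent matrix products need many triple products.

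\begin{lemma}[Sch\"onhage]\label{lem:mm}
Let $n\ge2$, and let $A_k,B_k,C_k$ be $n\times n$ matrices of distinct variables for
$1\le k\le q$. If $\sum_{k}\tr(A_kB_kC_k)$ is a sum of $p$ triple products, then
$6p\ge q(n^\omega-1)$.
\end{lemma}

\begin{proof}
Split each linear form into its parts in the $A$, $B$ and $C$ variables. Expand, and keep the
terms that have degree one in each of the three groups. With $r=6p$, we get
\[
  \sum_{k=1}^q\tr(A_kB_kC_k)=\sum_{j=1}^{r}\alpha_j(A)\,\beta_j(B)\,\gamma_j(C)
\]
for linear forms $\alpha_j,\beta_j,\gamma_j$. Comparing the coefficients of the $C$ variables
expresses every entry of every $A_kB_k$ as a linear combination of the $r$ products
$\alpha_j(A)\beta_j(B)$. These $qn^2$ entries are linearly independent, so
$t:=\lceil r/q\rceil\ge n^2$.

In these identities the $A$ variables always stand to the left of the $B$ variables, so they
remain true when the entries are matrix blocks. Thus $q$ products of size $n^i$ reduce to $r$
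products of size $n^{i-1}$, which we compute in $t$ batches of at most $q$. If $M(i)$ is the
arithmetic circuit size of $q$ products of size $n^i$, then
\[
  M(0)\le q,\qquad M(i)\le t\,M(i-1)+c\,n^{2i},
\]
where $c$ does not depend on $i$. Since $t\ge n^2$, we get $M(i)\le(q+ci)\,t^i$. Let
$i\to\infty$ with $n,q,r$ fixed. Padding matrices to the next power of $n$ shows that
$\omega\le\log_nt$. Hence $n^\omega\le t\le r/q+1$.
\end{proof}

\section{Lower Bounds for Large Embedding Dimension}\label{sec:large}

\begin{theorem}\label{thm:large}
Let $N,m\ge4$ and $L,H\ge1$, and put $n=\lfloor\min\{N,m\}/2\rfloor$. Let $T$ be the transformer
with $N$ tokens, embedding dimension $m$, $L$ layers, $H$ heads per layer and no MLPs. There are
an input $X$ and a linear space $\mathcal W$ of weights with the following properties.
\begin{enumerate}
\item $T$ has an eAC. On input $X$ and weights in $\mathcal W$, each embedding of each token has
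an arithmetic circuit of size $O(m)$.
\item Every eAC computing $T$ has at least $LH(n^\omega-1)/18$ gates. This holds even if the eAC
is correct only on input $X$ and weights in a neighborhood of $0$ in $\mathcal W$.
\end{enumerate}
\end{theorem}

The parameters of \cite[Theorem 5.1]{SXYY26} are $N+1$ tokens and dimension $2N+3$. For these,
$n\ge N/2$ and the bound is $\Omega(LHN^\omega)$.

We start with one head. Let $E\in\R^{N\times n}$ have the rows $e_1,\dots,e_n,-e_1,\dots,-e_n$,
followed by zero rows. Then $JE=0$ and $E^\T E=2I$.

\begin{lemma}\label{lem:head}
For $n\times n$ matrices $A,B,C$, whose entries we denote collectively by $x$,
\[
  \sm(EABE^\T)\,EC=\tfrac2N\,EABC+\ord5 .
\]
\end{lemma}

\begin{proof}
Let $S=EABE^\T=\ord2$. Its entry-wise exponential is $J+S+\ord4$. The rows of $S$ sum to zero
because $E^\T J=0$, so every softmax denominator is $N+\ord4$. Hence $\sm(S)=(J+S)/N+\ord4$.
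Now multiply by $EC$, using $JE=0$ and $SE=2EAB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Write a token as $(u,v,w)$ with $u,v\in\R^n$ and $w\in\R^{m-2n}$, and take $X=(E\ \ 0\ \ 0)$. The
space $\mathcal W$ is parameterized by $n\times n$ matrices $A_k,B_k,C_k$ for $1\le k\le LH$.
Head $k$ maps the token $(u,v,w)$ to
\[
  \text{query }(uA_k,0,0),\qquad\text{key }(uB_k^\T,0,0),\qquad\text{value }(0,uC_k,0).
\]
Thus every weight is either zero or one of the variables $x=(A_k,B_k,C_k)_k$.

The definition of $T$ is itself an eAC. The first $n$ columns equal $E$ in every layer, so every
embedding of a token is zero or, up to sign, a row of a weight matrix. This proves the first
property.

By Fact~\ref{fact:sum} and Lemma~\ref{lem:head}, columns $n+1,\dots,2n$ of $T(X)$ form the matrix
\[
  \sum_{k=1}^{LH}\sm(EA_kB_kE^\T)\,EC_k=\frac2N\,E\sum_{k=1}^{LH}A_kB_kC_k+\ord5 .
\]
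The first $n$ rows of $E$ form the identity matrix, so
\[
  F(x):=\frac N2\sum_{i=1}^nT(X)[i,n+i]=\sum_{k=1}^{LH}\tr(A_kB_kC_k)+\ord5 .
\]
Now take an eAC of size $s$ as in the second property. Fixing $X$ and the zero weights makes it a
smooth circuit in $x$, and $F$ is a linear combination of its outputs. By Lemma~\ref{lem:cubic},
$[F]_3=\sum_k\tr(A_kB_kC_k)$ is a sum of at most $3s$ triple products. Lemma~\ref{lem:mm} gives
$18s\ge LH(n^\omega-1)$.
\end{proof}

\paragraph{The Cost of the Embeddings.}
As in the construction of \cite{SXYY26}, each head has $\Theta(n^2)$ free weights, and the cost
$O(m)$ per token is attained on the hard input. To have this cost on all inputs, one can instead
give every position three weight vectors per head and use them as its query, key and value.
Setting these vectors to the embeddings in the proof gives the same function $F$. Each weight is
then $0$ or a variable up to sign, and smooth gates absorb the signs, so the same bound holds.

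\section{Discussion and Open Questions}

The proof of Theorem~\ref{thm:large} never uses which operations the gates perform. The bound
therefore survives adding square roots, trigonometric functions or any other binary gates that
are smooth where they are evaluated. It also holds with affine gates free of charge, since these
have $\rho=0$ in Lemma~\ref{lem:cubic}.

Two questions from \cite{SXYY26} are not settled by this approach. The first asks for the same
bound on the Word-RAM, where derivatives are unavailable. The second asks for a tight circuit
bound when $m=N^a$ with $0<a<1$. The cubic term used here can be evaluated as $Q(K^\T V)$ with
$O(Nm^2)$ operations per head, so for small $m$ it misses the quadratic cost of attention. Can
higher Taylor terms detect that cost?

\appendix

\section{MLPs}\label{app:mlp}

ReLU networks and gated linear units can implement the identity map
\cite[Appendix B]{SXYY26}, so both theorems hold with these MLPs. Other activations, such as the
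sigmoid, are handled there by separate arguments. We do not revisit the one for small embedding
dimension. For the circuit bound, the cubic term gives a short proof. An MLP with activation
$\sigma$ consists of an affine map, $\sigma$ applied to each hidden coordinate, and a second
affine map.

\begin{proposition}
Suppose that $\sigma$ is smooth near a point $c$ with $\sigma'(c)\ne0$. Then the lower bound of
Theorem~\ref{thm:large} holds for a transformer whose MLPs have activation $\sigma$ and hidden
dimension $2m$.
\end{proposition}

\begin{proof}
Choose $\delta>0$ with $\sigma(c+\delta)\ne\sigma(c-\delta)$, and let every MLP apply
\[
  \psi(z)=\frac{\sigma(c+\delta z)-\sigma(c-\delta z)}{\sigma(c+\delta)-\sigma(c-\delta)}
\]
to each coordinate. Since $\psi$ fixes $0$ and $\pm1$, the first $n$ columns remain $E$, and the
outputs of the heads are unchanged. The entries of the next $n$ columns are $\ord3$, and
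$\psi(z)=\mu z+O(z^2)$ with $\mu=\psi'(0)\ne0$. So each MLP multiplies their cubic terms by
$\mu$. Hence $[F]_3=\sum_k\mu_k\tr(A_kB_kC_k)$, where each $\mu_k$ is a power of $\mu$. Rescaling
$C_k$ removes $\mu_k$ and preserves the number of triple products, so Lemmas~\ref{lem:cubic}
and~\ref{lem:mm} apply as before.
\end{proof}

\section{Head Aggregation}\label{app:concat}

Under concatenation, the weight matrices have size $m\times(m/H)$, and head $h$ adds its output
to the $h$-th block of $m/H$ columns.

\begin{proposition}
Under concatenation with $N,m/H\ge4$, the lower bound of Theorem~\ref{thm:large} holds with
$n=\lfloor\min\{N,m/H\}/2\rfloor$.
\end{proposition}

\begin{proof}
Place $E$ in the first $n$ columns of the first block. Every head reads these columns as before
and writes to columns $n+1,\dots,2n$ of its own block. Adding the $H$ blocks of the output gives
the same matrix as under summation. So $F$ is again a linear combination of the outputs.
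\end{proof}

\end{document}
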